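\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gab}{G^{(\alpha,\beta)}}
\newcommand{\Gba}{G^{(\beta,\alpha)}}
\newcommand{\stack}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title[Duality of stable Grothendieck polynomials]
{Orthogonality and duality of stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yeliussizov's theorem that canonical stable
Grothendieck functions are self-dual under the standard involution and
multiply with the rescaled structure constants of stable Grothendieck
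polynomials. The proof starts from the defining bialternant. By a degree
count, the coefficient matrices of a partition and of its conjugate have
orthogonal rows, and the duality is the equality of their complementary minors.
\end{abstract}

\maketitle

\section{Introduction}

The stable Grothendieck polynomials $G_\lambda$ of Fomin and Kirillov
\cite{fk} play the role of Schur functions in the K-theory of Grassmannians.
They lie in the completion $\hat\Lambda$ of the ring of symmetric functions,
and their structure constants are the integers $c^\nu_{\lambda\mu}$ defined by
\begin{equation}\label{prod}
G_\lambda G_\mu=\sum_\nu(-1)^{|\nu|-|\lambda|-|\mu|}\,c^\nu_{\lambda\mu}\,G_\nu .
\end{equation}
Buch \cite{buch} found a Littlewood-Richardson rule for these numbers. They are
unchanged when all three partitions are conjugated, yet the standard involution
$\omega:s_\lambda\mapsto s_{\lambda'}$ differs from the linear map
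$\tau:G_\lambda\mapsto G_{\lambda'}$. Yeliussizov \cite{y17} reconciled the two
maps by introducing the \emph{canonical stable Grothendieck functions}
$\Gab_\lambda$ (Definition~\ref{defG}), which specialize to $G_\lambda$ at
$(\alpha,\beta)=(0,-1)$. His main result consists of the next two statements.

\begin{theorem}[{\cite[Theorem 3.3]{y17}}]\label{main}
For all partitions $\lambda,\mu$:
\begin{itemize}
\item[(i)] $\omega(\Gab_\lambda)=\Gba_{\lambda'}$;
\item[(ii)] $\displaystyle \Gab_\lambda\Gab_\mu
=\sum_\nu(\alpha+\beta)^{|\nu|-|\lambda|-|\mu|}\,c^\nu_{\lambda\mu}\,\Gab_\nu$,
and this sum is finite.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{y17}}]\label{conj}
Over $\ZZ[1/2]$, the substitution $x_i\mapsto 2x_i/(2+x_i)$ is an automorphism
$\phi$ of $\hat\Lambda$ such that $\omega=\phi\tau\phi^{-1}$.
\end{theorem}

The difficulty lies in the duality (i), of which several proofs are known. The
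original one goes through set-valued and hook-valued tableaux, deformed Schur
operators, and the noncommutative Schur functions of Fomin and Greene
\cite{fg}; that theory had been applied to $\omega(G_\lambda)$ by Lam and
Pylyavskyy \cite{lp}. Hwang, Jang, Kim, Song and Song \cite{hjkss} expand in
Schur functions and interpret the coefficients by lattice paths and tableaux.
Iwao, Motegi and Scrimshaw \cite{ims} gave a simpler proof, which realizes the
Jacobi-Trudi formulas of \cite{hjkss} by free fermions and rewrites the Fock
space vectors for conjugate shapes. Hawkes \cite{hawkes} has a combinatorial
proof, and Gunna and Zinn-Justin \cite{gz} express the duality as an inversion
relation for transfer matrices. Several of these works treat more general
functions, as does the recent paper \cite{ay}.

Our aim is to prove both theorems directly from the definition, with no
tableaux, paths, operators or Jacobi-Trudi formulas. The one observation we
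need is that, in the bialternants for $\lambda$ and $\lambda'$, the function of
the $i$th row times the function of the $j$th column has no term $z^{2n-1}$.
The product has only higher powers if the box $(i,j)$ is in $\lambda$, and only
lower powers if it is not (Lemma~\ref{orth}). Multiplying block matrices then
gives (i). This is done in Section~\ref{sdual}. In Section~\ref{sprod} we
deduce (ii) and Theorem~\ref{conj}. We assume neither the finiteness of
\eqref{prod} nor the symmetry of $c^\nu_{\lambda\mu}$; both are proved here.
(Buch's inequality $c^\nu_{\lambda\mu}\ge0$ is a separate result, which we
neither use nor reprove.)

The other ingredients are not new. Determinantal Schur coefficients such as
\eqref{coef} appear in \cite{lenart,hjkss}. The block matrix step is a form of
Jacobi's theorem on complementary minors, the classical tool for relating the
two Jacobi-Trudi determinants \cite[I, (2.9)]{mac}. Pairing two series by a
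residue is standard for the Sato Grassmannian \cite{sw}, and Lemma~\ref{orth}
can be seen as an elementary counterpart of the particle-hole duality used in
\cite{ims}, the closest earlier proof in spirit. The substitution in
Lemma~\ref{subs} is from \cite{y17}. The idea of proving finiteness by bounding
one side of $\nu$ and then conjugating is from \cite{y19}, where the bound
comes from a skew Cauchy identity; here it is a degree count.

\section{Preliminaries on canonical Grothendieck functions}

\subsection{Symmetric functions}
We follow the notation of \cite{mac}. Unless stated otherwise, coefficients lie
in $\ZZ[\alpha,\beta]$, where $\alpha,\beta$ are indeterminates. The ring
$\hat\Lambda$ consists of all possibly infinite sums $F=\sum_\mu a_\mu s_\mu$.
Linear maps, including $\tau$ and the ring automorphism $\omega$, act on
infinite sums term by term. We write $[z^r]f$ and $[s_\mu]F$ for coefficients.

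For $n\ge\ell(\mu)$ we have
$s_\mu(x_1,\ldots,x_n)=\det[x_k^{\mu_i+n-i}]/\Delta$, where
$\Delta=\prod_{i<k\le n}(x_i-x_k)$. Hence $[s_\mu]F$ is the coefficient of
$\prod_k x_k^{\mu_k+n-k}$ in $\Delta\cdot F(x_1,\ldots,x_n)$. Recall also that
$s_\mu$ contains the monomial $x^\mu$ with coefficient $1$, and contains no
lexicographically larger monomial.

\subsection{The functions $\Gab_\lambda$}

\begin{definition}[\cite{y17}]\label{defG}
For $n\ge\ell(\lambda)$, let
\begin{equation}\label{bialt}
\Gab_\lambda(x_1,\ldots,x_n)=\frac{\det[f_i(x_k)]_{1\le i,k\le n}}{\Delta},
\qquad
f_i(z)=z^{\lambda_i+n-i}\,\frac{(1+\beta z)^{i-1}}{(1-\alpha z)^{\lambda_i}} .
\end{equation}
\end{definition}

The numerator is an alternating power series, so the quotient is a symmetric
power series. If $n>\ell(\lambda)$ and $x_n=0$, the last column of the matrix
is $(0,\ldots,0,1)^T$, and \eqref{bialt} reduces to the same formula in $n-1$
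variables. Thus \eqref{bialt} defines an element $\Gab_\lambda\in\hat\Lambda$,
and we set $G_\lambda=G^{(0,-1)}_\lambda$.

Three facts can be read off from \eqref{bialt}. First, $\Gab_\lambda$ equals
$s_\lambda$ plus terms of higher degree. So every element of $\hat\Lambda$ has
a unique, possibly infinite, expansion in the $\Gab_\lambda$, and likewise in
the $G_\lambda$. In particular \eqref{prod} defines integers
$c^\nu_{\lambda\mu}$, which vanish for $|\nu|<|\lambda|+|\mu|$. Second,
replacing each $x_k$ by $-x_k$ gives
\begin{equation}\label{sign}
[s_\mu]G^{(-\alpha,-\beta)}_\lambda=(-1)^{|\mu|-|\lambda|}\,[s_\mu]\Gab_\lambda .
\end{equation}
Third, extracting the coefficient of $\prod_k x_k^{\mu_k+n-k}$ from the
numerator, one column at a time, gives
\begin{equation}\label{coef}
[s_\mu]\Gab_\lambda=\det\big[\,[z^{\mu_k+n-k}]f_i\,\big]_{1\le i,k\le n},
\qquad n\ge\ell(\lambda),\ell(\mu).
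\end{equation}

\section{Duality from orthogonality}\label{sdual}

Fix partitions $\lambda,\mu$, and choose $n\ge1$ so that both fit in the
$n\times n$ square. All matrices $A,B,P_\nu,Q_\nu$ below have $n$ rows and $2n$
columns, with the columns indexed by $r=0,1,\ldots,2n-1$.

\subsection{Row and column functions}
Let $f_1,\ldots,f_n$ be as in \eqref{bialt}. The corresponding functions for
$G^{(-\beta,-\alpha)}_{\lambda'}$ are
$$
f^*_j(z)=z^{\lambda'_j+n-j}\,\frac{(1-\alpha z)^{j-1}}{(1+\beta z)^{\lambda'_j}},
\qquad 1\le j\le n .
$$
Define the matrices $A,B$ by $A_{i,r}=[z^r]f_i$ and
$B_{j,r}=[z^{2n-1-r}]f^*_j$.

\begin{lemma}\label{orth}
We have $AB^T=0$.
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $AB^T$ is the coefficient of $z^{2n-1}$ in
$$
f_if^*_j=z^{2n+a+l}\,(1-\alpha z)^{-a-1}(1+\beta z)^{-l-1},
\qquad a=\lambda_i-j,\quad l=\lambda'_j-i .
$$
If $(i,j)\in\lambda$, then $a,l\ge0$ and this series is divisible by $z^{2n}$.
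If $(i,j)\notin\lambda$, then $a,l\le-1$ and it is a polynomial of degree
$2n-2$. In both cases the coefficient is zero.
\end{proof}

\subsection{Complementary minors}
For a partition $\nu$ in the $n\times n$ square, let $P_\nu$ and $Q_\nu$ be the
matrices whose $k$th rows are the unit vectors with $1$ in column
$$
p_k=\nu_k+n-k\qquad\text{and}\qquad q_k=2n-1-(\nu'_k+n-k),
$$
respectively. Then \eqref{coef} says that
\begin{equation}\label{ab}
a_\nu:=\det(AP_\nu^T)=[s_\nu]\Gab_\lambda,\qquad
b_\nu:=\det(BQ_\nu^T)=[s_{\nu'}]G^{(-\beta,-\alpha)}_{\lambda'} .
\end{equation}
In particular $a_\lambda=b_\lambda=1$. The next lemma is a signed form of
\cite[I, (1.7)]{mac}.

\begin{lemma}\label{perm}
The matrix $\stack{P_\nu}{Q_\nu}$ is a permutation matrix, and its determinant
is $(-1)^{|\nu|}\varepsilon$, where $\varepsilon=\pm1$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
For $\nu=\varnothing$ we have $p_k=n-k$ and $q_k=n-1+k$, so this is a
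permutation matrix. Adding a box $(i,j)$ to $\nu$ changes $(p_i,q_j)$ from
$(n+j-i-1,\,n+j-i)$ to $(n+j-i,\,n+j-i-1)$ and changes nothing else. That is,
it swaps two rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(i)]
By Lemma~\ref{perm}, $P_\nu P_\nu^T=Q_\nu Q_\nu^T=I$ and $P_\nu Q_\nu^T=0$.
Together with Lemma~\ref{orth}, this gives three block triangular products:
\begin{gather*}
\stack{A}{Q_\mu}\stack{P_\mu}{Q_\mu}^T
=\begin{bmatrix}AP_\mu^T&*\\0&I\end{bmatrix},\qquad
\stack{P_\lambda}{B}\stack{P_\lambda}{Q_\lambda}^T
=\begin{bmatrix}I&0\\ *&BQ_\lambda^T\end{bmatrix},\\
\stack{A}{Q_\mu}\stack{P_\lambda}{B}^T
=\begin{bmatrix}AP_\lambda^T&0\\ *&Q_\mu B^T\end{bmatrix}.
\end{gather*}
Take determinants. The first two products show that
$$
\det\stack{A}{Q_\mu}=(-1)^{|\mu|}\varepsilon\,a_\mu,\qquad
\det\stack{P_\lambda}{B}=(-1)^{|\lambda|}\varepsilon\,b_\lambda ,
$$
and then the third reads
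$(-1)^{|\mu|-|\lambda|}a_\mu b_\lambda=a_\lambda b_\mu$. Since
$a_\lambda=b_\lambda=1$, equations \eqref{ab} and \eqref{sign} give
$$
[s_\mu]\Gab_\lambda=a_\mu=(-1)^{|\mu|-|\lambda|}b_\mu=[s_{\mu'}]\Gba_{\lambda'} .
$$
As $\mu$ was arbitrary, $\omega(\Gab_\lambda)=\Gba_{\lambda'}$.
\end{proof}

\begin{example}
For $\lambda=(1)$ and $n=2$ we have
$$
A=\begin{bmatrix}0&0&1&\alpha\\1&\beta&0&0\end{bmatrix},\qquad
B=\begin{bmatrix}-\beta&1&0&0\\0&0&-\alpha&1\end{bmatrix}.
$$
For $\mu=(2)$, the minor of $A$ in columns $3,0$ is $a_\mu=\alpha$, and the
minor of $B$ in columns $1,2$ is $b_\mu=-\alpha$. So
$[s_{(2)}]\Gab_{(1)}=\alpha=[s_{(1,1)}]\Gba_{(1)}$.
\end{example}

\section{Products and the automorphism $\phi$}\label{sprod}

\subsection{Change of variables}
Put $\gamma=\alpha+\beta$.

\begin{lemma}\label{subs}
Let $y_k=-\gamma x_k/(1-\alpha x_k)$. Then
$G_\lambda(y)=(-\gamma)^{|\lambda|}\,\Gab_\lambda(x)$.
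\end{lemma}

\begin{proof}
Work in $n\ge\ell(\lambda)$ variables. Since
$1-y_k=(1+\beta x_k)/(1-\alpha x_k)$, we have
$$
y_k^{\lambda_i+n-i}(1-y_k)^{i-1}
=\frac{(-\gamma)^{\lambda_i+n-i}f_i(x_k)}{(1-\alpha x_k)^{n-1}},
\qquad
y_i-y_k=\frac{-\gamma\,(x_i-x_k)}{(1-\alpha x_i)(1-\alpha x_k)} .
$$
In the bialternant for $G_\lambda(y)$, the factor
$(-\gamma)^{\binom n2}\prod_k(1-\alpha x_k)^{1-n}$ therefore cancels between
numerator and denominator, and what remains is
$(-\gamma)^{|\lambda|}\Gab_\lambda(x)$.
\end{proof}

\subsection{Structure constants}

\begin{proof}[Proof of Theorem \ref{main}\,(ii)]
Substitute $y$ for $x$ in \eqref{prod}, apply Lemma~\ref{subs}, and cancel
$(-\gamma)^{|\lambda|+|\mu|}$. This gives the formula in (ii), so far as a
possibly infinite sum. Applying $\omega$ to it and using (i), we obtain the
expansion of $\Gba_{\lambda'}\Gba_{\mu'}$. By uniqueness of expansions,
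\begin{equation}\label{sym}
c^\nu_{\lambda\mu}=c^{\nu'}_{\lambda'\mu'} .
\end{equation}

For $(\alpha,\beta)=(0,-1)$ each $f_i$ is a polynomial of degree at most
$\lambda_1+n-1$, while $\Delta$ has degree $n-1$ in $x_1$. So $G_\lambda$ has
degree at most $\lambda_1$ in $x_1$. Suppose that $c^\nu_{\lambda\mu}\ne0$ for
some $\nu$ with $\nu_1>\lambda_1+\mu_1$. Among such $\nu$ of least size, take
the lexicographically largest. Then the monomial $x^\nu$ does not occur on the
left of \eqref{prod}. On the right it occurs in the term indexed by $\nu$ and
in no other, which is a contradiction.

Hence $c^\nu_{\lambda\mu}\ne0$ forces $\nu_1\le\lambda_1+\mu_1$, and by
\eqref{sym} also $\nu'_1\le\lambda'_1+\mu'_1$. Only finitely many $\nu$ satisfy
both bounds.
\end{proof}

\subsection{Conjugating $\tau$ to $\omega$}

\begin{proof}[Proof of Theorem \ref{conj}]
The substitution $\phi$ is a ring automorphism, with inverse
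$x_i\mapsto2x_i/(2-x_i)$. At $\alpha=\beta=-1/2$, Lemma~\ref{subs} says that
$\phi(G_\lambda)=G^{(-1/2,-1/2)}_\lambda$. So Theorem~\ref{main}\,(i) gives
$\omega\phi(G_\lambda)=\phi(G_{\lambda'})=\phi\tau(G_\lambda)$ for every
$\lambda$, that is, $\omega\phi=\phi\tau$.
\end{proof}

\section{Concluding remarks}

\subsection{Refined parameters}
The functions $G_\lambda(x;\boldsymbol\alpha,\boldsymbol\beta)$ of \cite{hjkss}
are defined by \eqref{bialt} with
$$
f_i(z)=z^{\lambda_i+n-i}\,
\frac{(1-\beta_1z)\cdots(1-\beta_{i-1}z)}{(1-\alpha_1z)\cdots(1-\alpha_{\lambda_i}z)} .
$$
Let $f^*_j$ be the corresponding functions for
$G_{\lambda'}(x;\boldsymbol\beta,\boldsymbol\alpha)$. If $(i,j)\in\lambda$, then
$z^{2n}$ divides $f_if^*_j$ as before. If $(i,j)\notin\lambda$, then
$\lambda_i\le j-1$ and $\lambda'_j\le i-1$, so both denominators cancel and a
polynomial of degree $2n-2$ remains. The rest of Section~\ref{sdual} is
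unchanged, and it proves the identity
$\omega(G_\lambda(x;\boldsymbol\alpha,\boldsymbol\beta))
=G_{\lambda'}(x;-\boldsymbol\beta,-\boldsymbol\alpha)$ of \cite{hjkss}.

\subsection{Dual polynomials}
The basis $\{g^{(\alpha,\beta)}_\lambda\}$ of \cite{y17} is dual to
$\{G^{(-\alpha,-\beta)}_\lambda\}$ under the Hall inner product. Since $\omega$
is an isometry, Theorem~\ref{main}\,(i) also gives
$\omega(g^{(\alpha,\beta)}_\lambda)=g^{(\beta,\alpha)}_{\lambda'}$.

\subsection{The coefficient ring}
The automorphism in Theorem~\ref{conj} is the one given in \cite{y17}, and it
involves $1/2$. No choice of $\phi$ works over $\ZZ$. Indeed, over $\ZZ$ every
automorphism of $\hat\Lambda$ is continuous in the degree topology, by
Specker's theorem \cite{specker} that an additive map $\ZZ^{\mathbb N}\to\ZZ$
depends on only finitely many coordinates. A continuous homomorphism
$\chi:\hat\Lambda\to\mathbb F_2[t]/(t^2)$ sends each $h_k$ to a nilpotent
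element, that is, to $0$ or $t$. Modulo products of the $h_i$ we have
$e_k\equiv\pm h_k$, so $\chi\omega=\chi$ for all such $\chi$. Any conjugate of
$\omega$ has the same property.

On the other hand, Theorem~\ref{main}\,(i) and Lemma~\ref{subs} at
$(\alpha,\beta)=(-1,0)$ show that $\omega\tau$ is the substitution
$x_i\mapsto x_i/(1+x_i)$. For the power sums $p_k$ this gives
$\tau(p_1)=p_1+p_2+p_3+\cdots$. Let $\chi$ send $h_3$ to $t$ and all other
$h_k$, $k\ge1$, to $0$. Since $p_k\equiv kh_k$ modulo products, we get
$\chi\tau(p_1)=t\ne0=\chi(p_1)$.

\end{document}
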